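\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Zilber--Pink conjecture in $Y(1)^4$ and Runge's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
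Let $V \subset Y(1)^4$ be a Hodge generic curve over a number field whose closure contains a point $(\infty, \alpha_2, \alpha_3, \alpha_4)$. Under a condition of Runge type at this point, we prove that $V$ has only finitely many points at which $x_1$ is isogenous to $x_2$ and $x_3$ is isogenous to $x_4$. In contrast with earlier boundary conditions, ours allows the $\alpha_i$ to be non-CM and pairwise non-isogenous. We deduce the Zilber--Pink conjecture for new families of curves in $Y(1)^4$, of arbitrary genus and with all four coordinates of the same degree.
\end{abstract}

\maketitle

\section{Introduction}

Identify the modular curve $Y(1)$ with the affine line by means of the $j$-invariant, and write $\Phi_N$ for the modular polynomial of level $N$. A \textit{special subvariety} of $Y(1)^n$ is an irreducible component of a set cut out by equations $\Phi_N(X_i, X_k) = 0$ and $X_i = \xi$, where $\xi$ is a singular modulus. An irreducible curve is \textit{Hodge generic} if no proper special subvariety contains it. The Zilber--Pink conjecture predicts that a Hodge generic curve has only finitely many points on the union of the special subvarieties of codimension at least $2$.

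For $n = 2$, this is Andr\'e's theorem \cite{Andre98}. Pila \cite[Theorem~1.4]{Pila17} treated curves in $Y(1)^3$ that are not defined over $\alg$, and Papas \cite{Papas26} has recently completed the case $n = 3$. After Papas's theorem, the conjecture for curves in every $Y(1)^n$ comes down to one remaining configuration, which involves four coordinates:
\begin{align}\label{eq:paired}
\Phi_K(x_1, x_2) = \Phi_N(x_3, x_4) = 0.
\end{align}
We prove finiteness for this configuration on a new class of curves. We do not settle it for all curves: our results need a hypothesis at one point of the boundary, and \S\ref{sec:strategy} explains where the argument stops without it.

The following notation is fixed throughout. Let $F$ be a number field with $r$ infinite places, and let $C$ be a smooth, projective, geometrically irreducible curve over $F$. Let $x_1, \ldots, x_4 \in F(C)$ be non-constant functions that map $C$, minus their poles, onto a Hodge generic curve $V \subset Y(1)^4$. A point $P \in C(\alg)$ is \textit{paired} if the $x_i(P)$ are finite and satisfy \eqref{eq:paired} for some $K, N \in \Z_{>0}$.

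Two elements $\alpha, \beta \in F$ are \textit{linked} at a finite place $v$ if neither is $v$-integral, or if both are $v$-integral and $\Phi_N(\alpha, \beta) \equiv 0 \bmod v$ for some $N$.

\begin{definition}\label{def:boundary}
A point $Q \in C(F)$ is a \textbf{separated boundary point} if $x_1(Q) = \infty$, the values $\alpha_i = x_i(Q)$ are finite for $i = 2, 3, 4$, and:
\begin{enumerate}
\item[(a)] no $\alpha_i$ is a singular modulus, and $\Phi_N(\alpha_3, \alpha_4) \neq 0$ for every $N$;
\item[(b)] $\alpha_3$ and $\alpha_4$ are not linked at any finite place where $\alpha_2$ is non-integral.
\end{enumerate}
Its \textbf{multiplicity} is $m = \min \{ \ord_Q(x_3 - \alpha_3), \ord_Q(x_4 - \alpha_4) \}$.
\end{definition}

Condition (b) is empty if $\alpha_2$ is an algebraic integer. Call the coordinate $x_i$ \textit{transverse} if, at each point of $C(\alg)$ where $x_i \in \{0, 1728\}$, the function $x_i$ is unramified and the other three coordinates lie outside $\{0, 1728, \infty\}$. Write $\omega(M)$ for the number of primes dividing $M$.

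\begin{thm}\label{thm:main}
Let $Q \in C(F)$ be a separated boundary point of multiplicity $m$. Let $E_2, E_3, E_4$ be elliptic curves over $F$ with $j$-invariants $\alpha_2, \alpha_3, \alpha_4$. Suppose that one of the following holds for some $M \in \Z_{\geq 2}$.
\begin{enumerate}
\item The curve $E_2$ has an $F$-rational cyclic subgroup of order $M$, where $2^{\omega(M)} > mr$, and $x_2$ is transverse.
\item The Galois modules $E_3[M]$ and $E_4[M]$ are isomorphic, where $M \geq 2mr$, and $x_4$ is transverse.
\end{enumerate}
Then $C$ has only finitely many paired points.
\end{thm}

For example, if $m = 1$ and $F$ is $\Q$ or an imaginary quadratic field, then a rational point of order $2$ on $E_2$ gives the subgroup required in (1). This leads to curves for which the whole conjecture can be proved. Put $J(t) = (t+16)^3/t$.

\begin{thm}\label{thm:ZP}
Suppose that $F$ is $\Q$ or an imaginary quadratic field. Let $Q \in C(F)$, and let $f_1, \ldots, f_4 \in F(C)$ be such that $f_1$ has a pole at $Q$ and $f_2, f_3, f_4$ have simple zeros at $Q$. There is a non-zero polynomial $G \in \alg[T_1, T_2, T_3]$ with the following property. If $a, b, c > 1$ are pairwise coprime odd integers with $G(a, b, c) \neq 0$, then the curve in $Y(1)^4$ parametrised by
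\[ \bigl( f_1,\ f_2 + J(bc),\ f_3 + J(ac),\ f_4 + J(ab) \bigr) \]
is Hodge generic and satisfies the Zilber--Pink conjecture.
\end{thm}

Earlier work on \eqref{eq:paired} makes one of two kinds of assumption. Habegger and Pila \cite[Theorem~1]{HabeggerPila12} require the curve to be asymmetric; for \eqref{eq:paired}, their argument needs $\deg x_1 \neq \deg x_2$ or $\deg x_3 \neq \deg x_4$. The other results use the $G$-functions method and require the curve to meet the boundary in a special way. Daw and Orr \cite{DawOrr} assume that its closure contains $(\infty, \ldots, \infty)$, and Papas \cite{Papas24} allows a boundary point whose finite coordinates are singular moduli. In $Y(1)^3$, Daw, Orr, and Papas \cite{DawOrrPapas} allow a boundary point whose two finite coordinates are isogenous.

In Theorems~\ref{thm:main} and \ref{thm:ZP} there is no restriction on the degrees of the coordinates, and $(\alpha_2, \alpha_3, \alpha_4)$ need not lie on any proper special subvariety of $Y(1)^3$. The hypothesis concerns instead the Galois action on torsion points of one fixed order. See also Remark~\ref{rmk:new}.

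\subsection{A Runge condition}\label{sec:runge}

Both cases of Theorem~\ref{thm:main} come from a single criterion. Let $U \subset C$ be the open set where all four coordinates lie outside $\{0, 1728, \infty\}$. The equation
\[ \E_i \colon \quad Y^2 + XY = X^3 - \frac{36}{x_i - 1728} X - \frac{1}{x_i - 1728} \]
defines an elliptic curve over $F(C)$ with $j$-invariant $x_i$, which has good reduction wherever $x_i \notin \{0, 1728, \infty\}$. For $M \geq 2$, let $H_{ik}$ be the scheme of elements of exact order $M$ in $\Hom(\E_i[M], \E_k[M])$. Then
\[ U_M = (H_{12}/{\pm 1}) \times_U (H_{34}/{\pm 1}) \]
is finite and \'etale over $U$. Denote by $C_M \to C$ its smooth compactification.

\begin{definition}\label{def:Runge}
A separated boundary point $Q$ of multiplicity $m$ satisfies the \textbf{Runge condition} if, for some $M \geq 2$, every $F$-irreducible component of $C_M$ has more than $mr$ closed points above $Q$.
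\end{definition}

\begin{thm}\label{thm:Runge}
If $C$ has a separated boundary point that satisfies the Runge condition, then $C$ has only finitely many paired points.
\end{thm}

In the classical form of Runge's method \cite[\S9.6]{BombieriGubler06}, the number of closed points at infinity must exceed the number of infinite places of the field of the \emph{integral point}. That would be of no use here, since paired points have no a priori bound on their degree. Definition~\ref{def:Runge} involves only the places of the fixed field $F$.

\subsection{Strategy of proof}\label{sec:strategy}

Following Habegger and Pila \cite{HabeggerPila12}, we obtain finiteness by point counting from a lower bound for Galois orbits, and we obtain the Galois bound by isogeny estimates from an upper bound for heights. For asymmetric curves, the height bound is the weakly bounded height theorem of Habegger \cite{Habegger10}. Our replacement for it is Theorem~\ref{thm:height}, which gives
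\begin{align}\label{eq:introht}
\max_i h(x_i(P)) \ll (\log 3N)^2
\end{align}
for paired points $P$ without singular coordinates.

The two relations in \eqref{eq:paired} play different parts. The first makes $P$ integral with respect to $Q$, because isogenous elliptic curves have the same type of potential reduction. This observation has its origin in \cite[Chapter~X]{Andre89} and is used in \cite{DawOrrPapas}.

The second relation controls the infinite places. If two conjugates of $P$ are extremely close to $Q$, then their isogenies give two rational M\"obius transformations that almost carry the period ratio of $E_3$ to that of $E_4$. If the transformations differ, then the period ratio of $E_3$ is almost quadratic. A transcendence measure rules this out, as in the proofs of Andr\'e's theorem in \cite{Andre98, Kuhne12, BiluMasserZannier13}. A second linear form in periods shows that one transformation accounts for at most $m$ points. So $P$ is extremely close to $Q$ at no more than $mr$ infinite places, however large its degree may be.

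Finally, the two isogenies lift $P$ to $C_M$ without enlarging its field of definition. Under the Runge condition, one of the closed points above $Q$ is missed by all $mr$ exceptional places, and \eqref{eq:introht} follows. The combination of Runge's method with isogeny estimates was used by Bilu and Parent \cite{BiluParent11} for rational points on modular curves.

The Runge condition enters only at this last step. If it fails, then our argument does not exclude points whose height is almost entirely carried by the exceptional places.

\section{Preliminaries}

\subsection{Heights}

We write $h(\cdot)$ for the absolute logarithmic Weil height \cite[\S1.5]{BombieriGubler06} and put $\log^+ t = \log \max\{1, t\}$. The absolute value $\lvert \cdot \rvert_w$ at a place $w$ of a number field extends the usual real or $p$-adic absolute value on $\Q$. Constants may depend on $F$, $C$, the $x_i$, $Q$, and $M$, but never on the point $P$ or on the levels $K, N$.

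\begin{lem}\label{lem:compare}
Let $C'$ be an integral curve over $F$, and let $g, x \in F(C')$ with $g$ transcendental over $F$. Then $h(x(P)) \ll 1 + h(g(P))$ for every $P \in C'(\alg)$ at which $g$ and $x$ are regular.
\end{lem}

\begin{proof}
There is an irreducible $A \in F[T, X]$ of positive degree in $X$ with $A(g, x) = 0$. Its coefficients in $F[T]$ have no common zero. So $x(P)$ is a root of the non-zero polynomial $A(g(P), X)$, which has bounded degree and has coefficients of height $\ll 1 + h(g(P))$.
\end{proof}

\subsection{Modular polynomials}\label{sec:modpoly}

We use the following facts from \cite[Ch.~5]{Lang87}. The polynomial $\Phi_N$ has integer coefficients and is monic, up to sign, in each variable. Hence, if $\Phi_N(x, y) = 0$, then $x$ and $y$ are integral at the same finite places. For $\tau, \tau'$ in the upper half-plane $\h$, one has $\Phi_N(j(\tau), j(\tau')) = 0$ exactly when $\tau' = \gamma \tau$ for a matrix $\gamma \in \mathrm{M}_2(\Z)$ with coprime entries and determinant $N$. Equivalently, the corresponding elliptic curves are related by a cyclic isogeny of degree $N$. If they do not have CM, then this isogeny generates their group of homomorphisms, so it has minimal degree and is unique up to sign.

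\begin{prop}\label{prop:isog}
Let $x, y \in \alg$ be such that $\Phi_N(x, y) = 0$ and $x$ is not a singular modulus. If $d \geq [\Q(x, y) : \Q]$, then
\[ N \ll d^2 \max \{1, h(x), \log d\}^2, \]
with an absolute implied constant.
\end{prop}

\begin{proof}
Gaudron and R\'emond \cite[Th\'eor\`eme~1.4]{GaudronRemond14} prove this with the stable Faltings height in place of $h(x)$. The Faltings height is bounded above by a constant times $1 + h(x)$, by \cite[Proposition~2.1]{Silverman86}.
\end{proof}

\subsection{Periods}

By a \textit{period} of an elliptic curve over $\alg \subset \C$, we mean an element of the lattice of a Weierstrass model with $g_2, g_3 \in \alg$. We need two results on periods. The second is a weak form of David's theorem.

\begin{prop}[{Schneider \cite{Schneider37}}]\label{prop:Schneider}
Let $\Omega, \Omega'$ be non-zero periods of elliptic curves $E, E'$ over $\alg$. If $\Omega/\Omega' \in \alg$, then $E$ and $E'$ are isogenous.
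\end{prop}

\begin{prop}[{\cite[Th\'eor\`eme~2.1]{David95}}]\label{prop:David}
Let $\Omega_1, \ldots, \Omega_k$ be periods of elliptic curves over $\alg$, which need not be the same, and let $D \geq 1$. There is a constant $c > 0$ with the following property. Let $B \geq 3$, and let $\beta_1, \ldots, \beta_k$ lie in a number field of degree at most $D$ and have height at most $\log B$. If $\Lambda = \sum_i \beta_i \Omega_i \neq 0$, then
\[ \log \lvert \Lambda \rvert \geq -c (\log B)^2. \]
\end{prop}

\section{Isogenies near the boundary}

In this section and the next, $Q$ is a separated boundary point of multiplicity $m$. By Riemann--Roch, we may fix a non-constant function $f \in F(C)$ whose only pole is $Q$. The size of $f$ measures proximity to $Q$. The results of this section do not require the Runge condition.

\subsection{Finite places}

\begin{lem}\label{lem:near}
Let $u \in F(C)$ vanish at $Q$. For each finite place $v$ of $F$ there is a constant $c_v \geq 1$, equal to $1$ for almost all $v$, with the following property. If $f$ and $u$ are regular at $P \in C(\alg)$, and $w \mid v$ is a place of $F(P)$ with $\lvert f(P) \rvert_w > c_v$, then $\lvert u(P) \rvert_w < 1$.
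\end{lem}

\begin{proof}
Put $t = 1/f$, and let $X^k + a_1(t) X^{k-1} + \dots + a_k(t)$ be the characteristic polynomial of $u$ for the extension $F(C)/F(t)$. The only place above $t = 0$ is $Q$, where $u$ vanishes. So every $a_i$ vanishes at $t = 0$, and we may write $a_i = t A_i/B_i$ with $A_i, B_i \in F[t]$ and $B_i(0) = 1$.

If $\lvert t(P) \rvert_w$ is small enough in terms of $v$, then $\lvert B_i(t(P)) \rvert_w = 1$ and $\lvert a_i(t(P)) \rvert_w < 1$ for every $i$. When all the coefficients of the $A_i$ and $B_i$ are $v$-integral, it suffices that $\lvert t(P) \rvert_w < 1$. The ultrametric inequality then gives $\lvert u(P) \rvert_w < 1$.
\end{proof}

\begin{prop}\label{prop:finite}
For each finite place $v$ of $F$ there is a constant $c_v \geq 1$, equal to $1$ for almost all $v$, such that $\lvert f(P) \rvert_w \leq c_v$ for every paired point $P$ and every place $w \mid v$ of $F(P)$.
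\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:near} to $1/x_1$ and to $x_i - \alpha_i$ for $i = 2, 3, 4$, and let $c_v$ be the largest of the four constants. Enlarging finitely many $c_v$, we may disregard the finitely many zeros of $x_1$. Suppose that $P$ is paired and $\lvert f(P) \rvert_w > c_v$. Then
\[ \lvert x_1(P) \rvert_w > 1 \quad \text{and} \quad \lvert x_i(P) - \alpha_i \rvert_w < 1 \quad (i = 2, 3, 4). \]
Since $\Phi_K(x_1(P), x_2(P)) = 0$, the number $x_2(P)$ is not $w$-integral. Hence $\alpha_2$ is not $v$-integral.

Since $\Phi_N(x_3(P), x_4(P)) = 0$, either both or neither of $x_3(P), x_4(P)$ are $w$-integral. The same is therefore true of $\alpha_3, \alpha_4$. If both are integral, then reduction modulo $w$ gives $\Phi_N(\alpha_3, \alpha_4) \equiv 0 \bmod v$. In either case $\alpha_3$ and $\alpha_4$ are linked at $v$, contrary to Definition~\ref{def:boundary}(b).
\end{proof}

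\subsection{Infinite places}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:arch}
Fix an embedding $F \subset \C$. There is a constant $c > 0$ such that, for each $N \in \Z_{>0}$, at most $m$ points $P \in C(\C) \setminus \{Q\}$ satisfy
\[ \Phi_N(x_3(P), x_4(P)) = 0 \quad \text{and} \quad \log \lvert f(P) \rvert > c (\log 3N)^2. \]
\end{prop}

\begin{proof}
Let $z \in F(C)$ be a uniformiser at $Q$. Recall that $\alpha_3, \alpha_4 \notin \{0, 1728\}$. After multiplying $z$ by a large integer, we may therefore assume that $z$ identifies a neighbourhood of $Q$ with the disc $\lvert z \rvert < 2$, and that on this disc
\[ x_i = j(\tau_i(z)) \quad (i = 3, 4) \]
for holomorphic functions $\tau_i$ with values in $\h$. Put $L = (\log 3N)^2 \geq 1$ and $\delta = e^{-\lambda L}$, where $\lambda \geq 1$ is a constant to be chosen. No implied constant below depends on $\lambda$. Since $Q$ is the only pole of $f$, it is enough to show that, for large $\lambda$, the function $\Phi_N(x_3, x_4)$ has at most $m$ distinct zeros with $\lvert z \rvert \leq \delta$.

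Suppose that $z_0, \ldots, z_m$ are distinct such zeros. Choose $\gamma_k \in \mathrm{M}_2(\Z)$ of determinant $N$ with
\[ \tau_4(z_k) = \gamma_k \tau_3(z_k). \]
The action of $\SL(\R)$ on $\h$ is proper, so the matrices $N^{-1/2} \gamma_k$ lie in a fixed compact subset of $\SL(\R)$. In particular, the entries of $\gamma_k$ are $\ll N^{1/2}$. Write $\tau = \tau_3(0)$.

We first show that $\gamma_k = \pm \gamma_0$ for every $k$. Each $\gamma_k$ is a hyperbolic isometry, so the hyperbolic distance from $\gamma_k \tau$ to $\tau_4(0)$ is $\ll \delta$. Hence the integer matrix
\[ \theta = N \gamma_k^{-1} \gamma_0 = \begin{pmatrix} \theta_{11} & \theta_{12} \\ \theta_{21} & \theta_{22} \end{pmatrix}, \]
whose entries are $\ll N$, satisfies $\lvert \theta \tau - \tau \rvert \ll \delta$. Thus
\begin{align}\label{eq:quad}
\lvert \theta_{21} \tau^2 + (\theta_{22} - \theta_{11}) \tau - \theta_{12} \rvert \ll N \delta.
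\end{align}
For $i = 3, 4$, choose $\Omega_i \in \C^\times$ such that the lattice $\Omega_i (\Z + \tau_i(0) \Z)$ has algebraic invariants.

Suppose that $\theta$ is not scalar. Then the expression in \eqref{eq:quad} is the product of a non-zero integer and at most two factors $\tau - \beta$, where $[\Q(\beta) : \Q] \leq 2$ and $h(\beta) \ll \log 3N$. These factors are non-zero because $\alpha_3$ is not a singular modulus. Proposition~\ref{prop:David}, applied to $\tau \Omega_3 - \beta \Omega_3$, gives $\log \lvert \tau - \beta \rvert \geq -c_1 L$ for some constant $c_1$. This contradicts \eqref{eq:quad} if $\lambda$ is large. So $\theta$ is scalar. As $\det \theta = N^2$, we get $\gamma_k = \pm \gamma_0$.

It follows that $z_0, \ldots, z_m$ are all zeros of the single function
\[ \psi(z) = \tau_4(z) - \gamma_0 \tau_3(z) = \sum_{l \geq 0} \psi_l z^l. \]
We have $\lvert \psi(z) \rvert \ll 1$ on $\lvert z \rvert = 1$. Therefore, by Cauchy's theorem,
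\[ 0 = \frac{1}{2 \pi i} \int_{\lvert z \rvert = 1} \frac{\psi(z) \, dz}{(z - z_0) \cdots (z - z_m)} = \psi_m + O(\delta), \]
and so
\begin{align}\label{eq:coeff}
\lvert \psi_m \rvert \ll \delta.
\end{align}

We now compute $\psi_m$. If the lattice $\Omega(\Z + \rho \Z)$ has invariants $g_2, g_3$ with $g_2 \neq 0$, then
\[ j'(\rho) = -\frac{9 i \, g_3 \, j(\rho)}{g_2} \cdot \frac{\Omega^2}{\pi}. \]
Hence, for $i = 3, 4$, we have $j'(\tau_i(0)) = \kappa_i \Omega_i^2/\pi$ with $\kappa_i \in \alg^\times$. By the definition of $m$, we may write $x_i = \alpha_i + b_i z^m + O(z^{m+1})$, where $b_3, b_4 \in F$ are not both zero. Setting $\beta_i = b_i/\kappa_i$, we obtain
\[ \tau_i(z) = \tau_i(0) + \frac{\pi \beta_i}{\Omega_i^2} z^m + O(z^{m+1}). \]
Let $(s, t)$ be the bottom row of $\gamma_0$ and put $\Omega = (s \tau + t) \Omega_3$. This is a non-zero period of an elliptic curve with $j$-invariant $\alpha_3$, and $\lvert \Omega \rvert \ll N^{1/2}$. The derivative of $\gamma_0$ at $\tau$ is $N/(s \tau + t)^2$, so
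\begin{align}\label{eq:factor}
\psi_m = \pi \left( \frac{\beta_4}{\Omega_4^2} - \frac{N \beta_3}{\Omega^2} \right) = \frac{\pi \Lambda_+ \Lambda_-}{\Omega^2 \Omega_4^2}, \quad \text{where } \Lambda_\pm = \beta_4^{1/2} \Omega \pm (N \beta_3)^{1/2} \Omega_4.
\end{align}

Neither of $\Lambda_\pm$ vanishes. This is clear if one of $\beta_3, \beta_4$ is zero. Otherwise, vanishing would make $\Omega/\Omega_4$ algebraic, which is excluded by Proposition~\ref{prop:Schneider} and Definition~\ref{def:boundary}(a). Each of $\Lambda_\pm$ is a linear form in the fixed periods $\tau \Omega_3, \Omega_3, \Omega_4$, with algebraic coefficients of bounded degree and of height $\ll \log 3N$. So Proposition~\ref{prop:David} and \eqref{eq:factor} give $\log \lvert \psi_m \rvert \geq -c_2 L$ for some constant $c_2$. For large $\lambda$, this contradicts \eqref{eq:coeff}.
\end{proof}

\section{Weakly bounded height}

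Call a paired point $P$ \textit{non-CM} if none of the $x_i(P)$ is a singular modulus. Such points lie in the open set $U$ of \S\ref{sec:runge}.

\begin{lem}\label{lem:lift}
Let $P$ be a non-CM paired point and let $M \geq 2$. There is a point of $U_M$ above $P$ that is defined over $F(P)$.
\end{lem}

\begin{proof}
Let $\varphi$ generate the infinite cyclic group of homomorphisms $\E_{1,P} \to \E_{2,P}$ over $\alg$. The group $\Gal(\alg/F(P))$ preserves $\{\pm \varphi\}$. The kernel of $\varphi$ is cyclic, so $\varphi$ is non-zero on the $\ell$-torsion for each prime $\ell$. Its restriction to the $M$-torsion thus has exact order $M$, and defines an $F(P)$-point of $H_{12}/{\pm 1}$. The same argument applies to $H_{34}/{\pm 1}$.
\end{proof}

\begin{thm}\label{thm:height}
Suppose that $Q$ satisfies the Runge condition. Then every non-CM paired point $P$ with $\Phi_N(x_3(P), x_4(P)) = 0$ satisfies
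\[ \max_{1 \leq i \leq 4} h(x_i(P)) \ll (\log 3N)^2. \]
\end{thm}

\begin{proof}
Take $M$ as in Definition~\ref{def:Runge}, and let $P'$ be the lift of $P$ given by Lemma~\ref{lem:lift}. Since $C_M$ has finitely many $F$-irreducible components, we may assume that $P'$ lies on a fixed one $C'$. Let $R_1, \ldots, R_s$ be the closed points of $C'$ above $Q$, so that $s > mr$. For each $k$, choose $g_k \in F(C')$ with a pole at $R_k$ and no other pole.

Every pole of $g_k$ is a pole of $f$, so $g_k$ is integral over $F[f]$. From a monic equation for $g_k$ we obtain, for every place $v$ of $F$ and every place $w \mid v$ of $F(P)$, that
\begin{align}\label{eq:integral}
\log^+ \lvert g_k(P') \rvert_w \leq c_3 \log^+ \lvert f(P) \rvert_w + e_v,
\end{align}
where $c_3$ and the $e_v$ are constants and $e_v = 0$ for almost all $v$. By Proposition~\ref{prop:finite}, the finite places therefore contribute $O(1)$ to $h(g_k(P'))$.

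For each infinite place $v$ of $F$, fix an embedding $\sigma_v \colon F \to \C$ that induces it. Let $c$ be the largest of the constants given by Proposition~\ref{prop:arch} for these embeddings. Call an infinite place $w$ of $F(P)$ \textit{exceptional} if
\[ \log \lvert f(P) \rvert_w > c (\log 3N)^2. \]
Each place $w \mid v$ is induced by an embedding of $F(P)$ extending $\sigma_v$. Distinct embeddings send $P$ to distinct complex points of $C$, and $\Phi_N(x_3, x_4)$ vanishes at all of them. So Proposition~\ref{prop:arch} allows at most $m$ exceptional places above each $v$, and hence at most $mr$ in total.

For each $\sigma_v$, the complex points of $C'$ form a compact space on which the functions $g_1, \ldots, g_s$ have pairwise disjoint sets of poles. So there is a constant $c_4$ such that, at any complex point, at most one of the $\lvert g_k \rvert$ exceeds $c_4$. Since $s > mr$, we can choose $k$ such that $\lvert g_k(P') \rvert_w \leq c_4$ at every exceptional place $w$. At the other infinite places, \eqref{eq:integral} gives $\log^+ \lvert g_k(P') \rvert_w \ll (\log 3N)^2$.

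Averaging over the infinite places and adding the contribution of the finite places, we find that $h(g_k(P')) \ll (\log 3N)^2$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

\begin{prop}\label{prop:Galois}
Suppose that $Q$ satisfies the Runge condition. If $P$ is a non-CM paired point whose coordinates satisfy \eqref{eq:paired}, and $T = \max\{K, N\}$, then
\[ [\Q(x_1(P), \ldots, x_4(P)) : \Q] \gg \frac{T^{1/2}}{(\log 3T)^2}. \]
\end{prop}

\begin{proof}
Denote the degree by $d$. We may assume that $d \leq T$. Apply Proposition~\ref{prop:isog} to both pairs of coordinates. By Theorem~\ref{thm:height}, this gives $T \ll d^2 (\log 3T)^4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Runge}}

The passage from Proposition~\ref{prop:Galois} to finiteness is due to Habegger and Pila \cite[\S5]{HabeggerPila12}. Their statement concerns asymmetric curves, so we include a short version of the argument. It uses the next two results. Here ``definable'' refers to the o-minimal structure $\R_{\mathrm{an}, \exp}$.

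\begin{prop}[{\cite[Corollary~7.2]{HabeggerPila16}}]\label{prop:count}
Let $Z \subset \R^k \times \R^l$ be definable, let $\pi_1, \pi_2$ be the two projections, and let $\epsilon > 0$. There is a constant $c$ with the following property. Let $B \geq 1$, and let $\Sigma \subset Z$ be such that $\pi_1(\Sigma)$ consists of rational points of multiplicative height at most $B$. If $\# \pi_2(\Sigma) > c B^\epsilon$, then there is a continuous definable path $\beta \colon [0,1] \to Z$ such that $\pi_1 \circ \beta$ is semi-algebraic and $\pi_2 \circ \beta$ is non-constant.
\end{prop}

\begin{prop}[{a case of \cite[Theorem~1.3]{PilaTsimerman16}}]\label{prop:AxS}
Let $\tau_1, \ldots, \tau_n$ be non-constant holomorphic functions from a disc to $\h$. Suppose that none of the functions $\Phi_N(j(\tau_i), j(\tau_k))$ with $i \neq k$ vanishes identically. Then the field $\C(\tau_1, \ldots, \tau_n, j(\tau_1), \ldots, j(\tau_n))$ has transcendence degree at least $n + 1$ over $\C$.
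\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:Runge}]
If one coordinate of a paired point is a singular modulus, then so is the coordinate paired with it. The projection of $V$ to these two coordinates is a non-special curve, so Andr\'e's theorem \cite{Andre98} shows that there are only finitely many such points.

Suppose that there are infinitely many non-CM paired points. Each choice of $K$ and $N$ accounts for finitely many of them, because $V$ is Hodge generic. So $T = \max\{K, N\}$ is unbounded.

Let $\mathcal{F}$ be the closed standard fundamental domain for $\SL(\Z)$. The restriction of $j$ to $\mathcal{F}$ is definable, by its $q$-expansion. Hence so is the set $Z$ of all
\[ (\gamma, \gamma'; \tau_1, \ldots, \tau_4) \in \GL^+(\R)^2 \times \mathcal{F}^4 \]
such that
\[ (j(\tau_1), \ldots, j(\tau_4)) \in V, \quad \tau_2 = \gamma \tau_1, \quad \tau_4 = \gamma' \tau_3. \]
By Proposition~\ref{prop:Galois}, the image in $V$ of a non-CM paired point has $\gg T^{1/3}$ conjugates over $F$. Each conjugate gives a point of $Z$ in which $\gamma, \gamma'$ are rational and of height $\ll T^{10}$, by \cite[Lemma~5.2]{HabeggerPila12}. Distinct conjugates give distinct tuples $(\tau_1, \ldots, \tau_4)$. For large $T$, Proposition~\ref{prop:count} with $\epsilon = 1/40$ therefore yields a path in $Z$ along which $(\gamma(t), \gamma'(t))$ is semi-algebraic and $(\tau_1(t), \ldots, \tau_4(t))$ is non-constant.

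Definable functions of one variable are piecewise real analytic. After restricting to a suitable interval, we may thus extend all these functions holomorphically to a disc on which $(\tau_1, \ldots, \tau_4)$ is non-constant. The image of this disc under $(j(\tau_1), \ldots, j(\tau_4))$ is an infinite subset of $V$, and so is Zariski dense in $V$. Hence the hypotheses of Proposition~\ref{prop:AxS} hold.

The entries of $\gamma(t)$ and $\gamma'(t)$ are algebraic over $\C(t)$. So $\tau_2$ and $\tau_4$ are algebraic over $\C(t, \tau_1, \tau_3)$. The functions $j(\tau_i)$ generate a field of transcendence degree $1$. The field generated by all the $\tau_i$ and $j(\tau_i)$ therefore has transcendence degree at most $4$. This contradicts Proposition~\ref{prop:AxS}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:ZP}}

\subsection{Counting points above the boundary}

Fix $M \geq 2$. Let $\Gamma_i \cong \SL(\Z/M\Z)/\{\pm 1\}$ be the group of automorphisms of $\E_i[M]$ of determinant $1$, taken modulo sign. Let $\Gamma \subset \Gamma_1 \times \dots \times \Gamma_4$ be the image of the absolute Galois group of $\alg(C)$.

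\begin{lem}\label{lem:monodromy}
If $x_i$ is transverse, then $\Gamma$ contains the factor $\Gamma_i$.
\end{lem}

\begin{proof}
The projection $\Gamma \to \Gamma_i$ describes the pullback along $x_i$ of the Galois cover $X(M) \to X(1)$. This cover has group $\Gamma_i$ and is unramified outside $\{0, 1728, \infty\}$. The map $x_i$ is unramified above $0$ and $1728$. A common subcover of the two is thus ramified at most above $\infty$, and so is trivial. Hence $\Gamma \to \Gamma_i$ is surjective. It follows that $\Gamma \cap \Gamma_i$ is normal in $\Gamma_i$.

At a point of $C$ where $x_i \in \{0, 1728\}$, the other three curves $\E_k$ have good reduction. So the inertia group there lies in $\Gamma \cap \Gamma_i$. Since $x_i$ is unramified at the point, this group is a full inertia group of $X(M) \to X(1)$. Therefore $\Gamma \cap \Gamma_i$ contains the images of the standard elements of orders $2$ and $3$ in $\SL(\Z)/\{\pm 1\}$. These generate $\Gamma_i$.
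\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Runge}, it suffices to verify the Runge condition. Let $C'$ be an $F$-irreducible component of $C_M$, and let $S$ be its geometric generic fibre over $C$. The elements of $S$ are pairs $(\pm \varphi, \pm \varphi')$, where
\[ \varphi \colon \E_1[M] \to \E_2[M] \quad \text{and} \quad \varphi' \colon \E_3[M] \to \E_4[M] \]
have exact order $M$. The set $S$ is stable under $\Gamma$. The closed points of $C'$ above $Q$ correspond to the orbits on $S$ of a decomposition group $D$ at $Q$ in the absolute Galois group of $F(C)$.

For $i = 2, 3, 4$, the curve $\E_i$ has good reduction at $Q$. Its fibre there is $E_i$ or a quadratic twist of $E_i$, because $\alpha_i \notin \{0, 1728\}$. So there is an identification of $\E_i[M]$ with $E_i[M]$ that is $D$-equivariant up to sign. Since $x_1$ has a pole at $Q$, the Tate uniformisation gives a $D$-stable cyclic subgroup $\mu \subset \E_1[M]$ of order $M$.

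Suppose that (1) holds. Then there is a $D$-stable cyclic subgroup $A \subset \E_2[M]$ of order $M$. For each prime $\ell \mid M$, put
\[ L_\ell(\varphi) = \begin{cases} \varphi(\mu[\ell]) & \text{if } \varphi(\mu[\ell]) \neq 0, \\ \varphi(\E_1[\ell]) & \text{otherwise.} \end{cases} \]
This is a line in $\E_2[\ell]$, since $\varphi$ is non-zero on $\E_1[\ell]$. The set of primes $\ell \mid M$ for which $L_\ell(\varphi) = A[\ell]$ is constant on each $D$-orbit in $S$. By Lemma~\ref{lem:monodromy}, the set $S$ is stable under $\varphi \mapsto g \varphi$ for every $g \in \Gamma_2$. We have $L_\ell(g \varphi) = g L_\ell(\varphi)$, and $\Gamma_2$ acts transitively on $\prod_{\ell \mid M} \mathbb{P}^1(\mathbb{F}_\ell)$. So every set of primes dividing $M$ occurs. Hence there are at least $2^{\omega(M)} > mr$ orbits.

Suppose that (2) holds. Then there is an isomorphism $\iota \colon \E_4[M] \to \E_3[M]$ that is $D$-equivariant up to sign. So the class of $\tr(\varphi' \iota)$ in $(\Z/M\Z)/{\pm 1}$ is constant on each $D$-orbit in $S$. The endomorphism $\varphi' \iota$ is non-zero modulo every prime dividing $M$. By the Smith normal form, its matrix is therefore $g_1 \operatorname{diag}(1, e) g_2$ for some $g_1, g_2 \in \SL(\Z/M\Z)$ and $e \in \Z/M\Z$. Given $t \in \Z/M\Z$, put
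\[ g = g_2^{-1} \begin{pmatrix} t & -1 \\ 1 & 0 \end{pmatrix} g_1^{-1}. \]
Then $\tr(g \varphi' \iota) = t$, and $(\pm \varphi, \pm g \varphi') \in S$ by Lemma~\ref{lem:monodromy}. Hence there are at least $\lfloor M/2 \rfloor + 1 > mr$ orbits.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:ZP}}

We use Papas's theorem \cite[Theorem~1.1]{Papas26}, which states that the Zilber--Pink conjecture holds for every Hodge generic curve in $Y(1)^3$.

\begin{proof}[Proof of Theorem~\ref{thm:ZP}]
Put $(\alpha_2, \alpha_3, \alpha_4) = (J(bc), J(ac), J(ab))$. Let $x_1 = f_1$ and $x_i = f_i + \alpha_i$ for $i = 2, 3, 4$.

We first choose $G$. Let $\xi, \xi'$ range over $\{0, 1728\}$. The coordinates $x_2, x_3, x_4$ are all transverse provided that, for all distinct $i, k \in \{2, 3, 4\}$:
\begin{itemize}
\item $\xi - \alpha_i$ is neither a critical value of $f_i$, nor its value at a pole of another $f_l$, nor its value at a point where $f_1 \in \{0, 1728\}$;
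\item $(\xi - \alpha_i, \xi' - \alpha_k)$ is not on the curve parametrised by $(f_i, f_k)$.
\end{itemize}
These conditions exclude a proper Zariski closed set of triples $(\alpha_2, \alpha_3, \alpha_4)$. The rational map $(a, b, c) \mapsto (\alpha_2, \alpha_3, \alpha_4)$ is dominant. So there is a non-zero polynomial $G$ such that the conditions hold whenever $G(a, b, c) \neq 0$.

If $t$ is an odd integer, then $J(t)$ is non-integral at exactly the primes dividing $t$. Hence $\alpha_2, \alpha_3, \alpha_4$ are not algebraic integers, and so are not singular moduli. Their sets of non-integral places are distinct, so no two of them satisfy a modular equation, by \S\ref{sec:modpoly}. Evaluating at $Q$, we see that no two of $x_2, x_3, x_4$ satisfy a modular equation identically. Nor do $x_1$ and $x_i$ for $i \geq 2$, since the modular polynomials are monic and only $x_1$ has a pole at $Q$. All four coordinates are non-constant, so the curve is Hodge generic.

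Consider a point of the curve that lies on a special subvariety of codimension at least $2$. Either its projection to some three coordinates lies on a special subvariety of $Y(1)^3$ of codimension at least $2$, or it satisfies modular equations in two disjoint pairs of coordinates. The projections of the curve to $Y(1)^3$ are Hodge generic and have finite fibres. So Papas's theorem shows that there are finitely many points of the first kind.

There are three ways to divide the coordinates into two pairs. They are interchanged by permuting $f_2, f_3, f_4$ together with $a, b, c$, so it is enough to treat \eqref{eq:paired}. We claim that $Q$ is a separated boundary point. Condition (a) was checked above. A place at which $\alpha_2$ is non-integral divides $b$ or $c$. In the first case $\alpha_3$ is integral there and $\alpha_4$ is not, and in the second case the reverse holds. So condition (b) is satisfied.

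Here $m = r = 1$. The function $J$ is the $j$-map of $X_0(2)$, so an elliptic curve over $F$ with $j$-invariant $J(bc)$ has a rational subgroup of order $2$. Theorem~\ref{thm:main}(1) therefore applies with $M = 2$.
\end{proof}

\begin{remark}\label{rmk:new}
In Theorem~\ref{thm:ZP}, the curve $C$ may have any genus. Suppose that the $f_i$ have the same degree and pairwise disjoint sets of poles. Then none of the resulting curves is asymmetric, and each of their boundary points has at least two finite coordinates of the form $f_i(Q') + \alpha_i$, where $Q'$ lies in a fixed finite set. These numbers have bounded degree, and there are only finitely many singular moduli of bounded degree. After multiplying $G$ by a suitable non-zero polynomial, we may thus assume that none of them is a singular modulus. The curves then satisfy the hypotheses of none of the results of \cite{HabeggerPila12, DawOrr, Papas24} recalled in the introduction.
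\end{remark}

\end{document}
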